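# The Sum Capacity of 3-Way Relay Channels up to a Vanishing Gap

Claude

*Autonomous unpublished manuscript*

## Abstract

The symmetric Gaussian 3-way relay channel with circular message exchange is considered, with uplink SNR $S$ and downlink SNR $T$. First, for encoders that ignore their received signals, the sum capacity is shown to be $\frac32\log_2(1+T)$ whenever $S\ge 5/3$ and $T\le 2S-\frac13$. The best earlier condition at high SNR was $T\le\frac32S-\frac12$. For larger $T$, it is determined within $0.37/S$ bit. Next, a new converse shows that the threshold $2S-\frac13$ is optimal up to $O(S^{-1/4})$, so the cut-set bound is not the capacity. The same converse shows that the lattice rate $\log_2(\frac12+S)$ for the two-way relay channel with equal SNRs is optimal up to $O(S^{-5/4})$. Finally, for adaptive encoders and $T\ge\frac94S$, the sum capacity is $\frac32\log_2(1+\frac94S)-O(S^{-1/2})$.

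## I. Introduction

In a multi-way relay channel (MWRC), several users exchange messages through a common relay. The model is due to Gündüz *et al.* [2], who obtained constant-gap results for restricted encoders, i.e., encoders that do not use their received signals. Matthiesen, Zappone and Jorswieck [1] study three users with a circular message exchange. They find the sum capacity for $1+T\le(1+3S)^{2/3}$, using decode-and-forward (DF). For $S=T$, they show that noisy network coding (NNC) is within $0.877$ bit of it. Instantaneous relaying for the same channel is treated in [4].

The strongest earlier result we know is that of Ong, Kellett and Johnson [3]. It concerns full message exchange and so also yields achievable rates for the circular one. Their users transmit lattice codewords in rotating pairs, which is optimal for $T\le(3S-1)/2$. Together with DF, this settles the case $S=T$. At $T=2S$, however, a gap of $\frac32\log_2\frac43\approx0.62$ bit to the cut-set bound remains as $S\to\infty$.

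For two users, lattice codes achieve $\log_2(\frac12+S)$ per user [5], [6], while the cut-set bound is $\log_2(1+S)$. We know of no earlier converse that explains the missing $\frac12$. Bounds below the cut-set bound are known for the one-way relay channel [7]–[9].

Adaptive encoders can correlate their inputs. Eswaran and Gastpar [10] exploit this for users who observe the noisy sum directly, building on Kramer's feedback code [11], and obtain the sum capacity of that channel above an SNR threshold. The codes defined in [1] may be adaptive, but the converse there uses a bound for broadcast channels without feedback and thus covers only restricted encoders. We treat the two classes separately.

The contributions of this paper are as follows.

1) For restricted encoders, we find the sum capacity for $S\ge5/3$ and $T\le2S-\frac13$. For all $S$ and $T$, we determine it within $0.52$ bit, and the gap vanishes as $S\to\infty$ uniformly in $T$ (Theorem 1).

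2) We prove a converse showing that the threshold $2S-\frac13$, including the constant $\frac13$, is asymptotically optimal (Theorem 2). It also accounts for the missing $\frac12$ in the two-user case (Corollary 1).

3) For adaptive encoders, we show that the slope $2$ becomes $\frac94$ (Theorem 3). We also show that the downlink bound of [1] fails for such encoders (Proposition 1).

We write $\mathrm C(x)=\log_2(1+x)$, and $\ln$ is the natural logarithm. User indices are cyclic.

## II. System Model

The users $k\in\mathcal K=\{1,2,3\}$ and the relay are connected by the full-duplex channel

$$Y=X_1+X_2+X_3+Z,\qquad Y_k=X_R+Z_k .$$

All noises are independent, memoryless and $\mathcal{CN}(0,1)$. Each user has average power at most $S$, and the relay has average power at most $T$. In the notation of [1], $S=P_S/N_R$ and $T=P_R/N_S$. The relay input is a function of its past outputs.

User $k$ has a uniform message $M_k$ of rate $R_k$, and the messages are independent. In the *circular* exchange, user $k+1$ decodes $M_k$ from its outputs and its own message. In the *full* exchange, each user decodes all messages. Rates are achievable if the average error probability tends to zero as the block length $n$ grows.

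An encoder is *restricted* if its input depends only on its message. It is *adaptive* if its input may also depend on its past outputs. The sum capacity of the circular exchange is denoted by $C_\Sigma$ in the first case and by $C_\Sigma^{\rm ad}$ in the second.

## III. Bounds on the Sum Capacity

We recall the cut-set bound, derive an inner bound, and then sharpen the outer bound.

### A. Outer Bound

The following bound is standard [2]. Its proof is included because (1) and (2) are needed later.

*Lemma 1:* $C_\Sigma\le\frac32\mathrm C(\min\{T,2S\})$.

*Proof:* Let $X_k$ and $Y$ denote whole blocks, and let $W$ be the block received by user 1. With restricted encoders, every user's output has the same joint law with the messages. Hence $(M_k,W)$ allows one to decode $M_{k-1}$, and then $M_{k-2}$. By Fano's inequality,

$$n\sum_{j\ne k}R_j\le I(X_{\mathcal K};W|X_k)+o(n). \tag{1}$$

Since $X_{\mathcal K}-Y-W$ is a Markov chain,

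$$I(X_{\mathcal K};W|X_k)+I(Y;W|X_{\mathcal K})=I(Y;W|X_k)\le n\,\mathrm C(T). \tag{2}$$

Also, $I(X_{\mathcal K};W|X_k)\le I(X_{\mathcal K};Y|X_k)\le n\,\mathrm C(2S)$. Summing (1) over $k$ gives the claim. ∎

### B. Forwarding the Real Sum

In our scheme all users transmit at once, and the relay decodes the actual sum of their signals, without a modulo reduction. Each user then recovers *both* other messages from such sums. A parameter $c$ adds an optional adaptive correction, which is used in Section IV.

The ingredients are known. They are compute-and-forward and recovery of the real sum [12], linear codes with nonuniform inputs [13], the random binning method of [14], and broadcasting with side information [15]. The correction combines block Markov refinement [16] with modulation by roots of unity [10], [11].

*Lemma 2:* Let $c\ge0$ be an integer, and put

$$p=\frac{S}{1+6c^2},\qquad v=3p(1+9c^2),\qquad \nu=\frac{v}{1+v}.$$

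The full exchange is possible at any common rate $R>0$ with

$$2R<\min\Big\{\mathrm C(T),\ 2\log_2\frac p\nu,\ \log_2\frac{9S-p}{4\nu}\Big\}. \tag{3}$$

For $c=0$, restricted encoders suffice.

*Proof:* **Alphabet.** Let $\omega=e^{2\pi i/3}$ and $\mathbb L=\delta\mathbb Z[\omega]$. Let $\Delta$ be the area of a cell of $\mathbb L$, and put $\eta(x)=\log_2(\pi e x/\Delta)$. We use two facts as $\delta\to0$.

- Quantizing and truncating a Gaussian gives a zero-mean, finitely supported $U\in\mathbb L$ with $\mathbb E|U|^2<p$ and $H(U)\ge\eta(p)-o(1)$.
- If an $\mathbb L$-valued variable can be estimated from an observation with mean square error at most $x$, its conditional entropy is at most $\eta(x)+o(1)$. To see this, add an independent variable that is uniform on the cell.

Let $U_k,U_k'$ be independent copies of $U$. They represent the fresh symbols of the previous and the current block. Put

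$$X_k=U_k'+c\,\omega^k(3U_k-U_1-U_2-U_3),\qquad X=X_1+X_2+X_3 .$$

Then $\mathbb E|X_k|^2<S$ and $\mathbb E|X|^2<v$. Thus $X$ can be estimated linearly from $X+Z$ with error at most $\nu$. Given $U_3$, $U_3'$ and $U_1+U_2$, the unknown part of $X$ is

$$3c(\omega-\omega^2)\frac{U_1-U_2}{2}+U_1'+U_2'.$$

From it, $U_1$ can be estimated with error at most $2p/(4+27c^2)=4p^2/(9S-p)$.

Choose $\rho$ slightly above $\eta(\nu)$, and $\rho+\rho'$ slightly below $H(U)-R$. For small $\delta$, (3) then gives $\rho'>0$ and

$$\rho>H(X|X+Z),\qquad \rho+2\rho'>H(U_1|U_3,U_3',U_1+U_2,X), \tag{4}$$

$$R<H(U)-\rho-\rho'<\tfrac12\mathrm C(T). \tag{5}$$

**An ideal experiment.** Take a prime $q$ so large that reduction modulo $q\mathbb L$ is injective on each finite alphabet above. Identify reduced sequences with vectors in $\mathbb F_q^{2n}$. For blocks $b=1,\dots,B$, draw independent uniform matrices $F_b$, $G_{k,b}$ and $J_{k,b}$ over $\mathbb F_q$, with output rates $\rho$, $\rho'$ and $R$. The matrix $F_b$ is common to the users.

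Draw the sequences $\mathbf U_{k,b}$ independently from $P_U^n$. User $k$ sends $\mathbf X_{k,b}=\mathbf U_{k,b}+\mathbf A_{k,b}$, where $\mathbf A_{k,1}=0$ and

$$\mathbf A_{k,b}=c\,\omega^k\Big(3\mathbf U_{k,b-1}-\sum_j\mathbf U_{j,b-1}\Big).$$

Its message is $J_{k,b}\mathbf U_{k,b}$. The hashes $F_b\mathbf X_{k,b}$ and $G_{k,b}\mathbf U_{k,b}$ are revealed to all nodes.

**Decoding.** Let $\mathbf X_b=\sum_k\mathbf X_{k,b}$. The relay knows $F_b\mathbf X_b$ by linearity. By (4), it recovers $\mathbf X_b$ by Slepian–Wolf decoding. This also holds for $b=1$, where the sum has smaller variance. The relay then sends the word indexed by $\mathbf X_b$ in an independent Gaussian codebook of power slightly below $T$.

By symmetry, consider user 3. Assume inductively that it knows all fresh sequences up to block $b-2$, as well as $\mathbf U_{1,b-1}+\mathbf U_{2,b-1}$. It can then form $\mathbf A_{3,b}$ and all $\mathbf A_{k,b-1}$. It searches for a candidate $(\mathbf u_1,\mathbf s)$ for $(\mathbf U_{1,b-1},\ \mathbf U_{1,b}+\mathbf U_{2,b})$. A candidate fixes the other sequence $\mathbf u_2$, the corrections in block $b$, and a value $\tilde{\mathbf x}$ of the sum. It is accepted if it is jointly typical with the known sequences and passes three tests:

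(a) $\mathbf u_1$ and $\mathbf u_2$ match the hashes of block $b-1$;

(b) $\mathbf s$ is a sum of two typical sequences that match the hashes of block $b$;

(c) the relay codeword for $\tilde{\mathbf x}$ is jointly typical with the received block.

The true candidate is accepted with high probability. False candidates are of three types. We omit the typicality slack in the exponents.

1) Suppose $\mathbf u_1$ is false and $\tilde{\mathbf x}=\mathbf X_b$. There are at most $2^{nH(U_1|U_3,U_3',U_1+U_2,X)}$ such candidates. Each passes (a) with probability $2^{-n(\rho+2\rho')}$.

2) Suppose $\mathbf u_1$ is true and $\tilde{\mathbf x}\ne\mathbf X_b$. By Markov's inequality, with high probability at most $2^{n(H(U)-\rho-\rho')}$ typical sequences match each user's hashes. So at most $2^{2n(H(U)-\rho-\rho')}$ candidates pass (b). Each passes (c) with probability at most $2^{-n\mathrm C(T)}$.

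3) Suppose $\mathbf u_1$ is false and $\tilde{\mathbf x}\ne\mathbf X_b$. There are at most $2^{n(H(U_1|U_1+U_2)+H(U_1+U_2))}=2^{2nH(U)}$ such candidates. Test (b) forces $F_b\tilde{\mathbf x}=F_b\mathbf X_b$. By independence of the matrices and the codebook, each candidate passes all tests with probability at most $2^{-n(2\rho+2\rho'+\mathrm C(T))}$.

By (4) and (5), all three error probabilities vanish. This completes the induction. For $b=1$, only $\mathbf s$ is decoded and only type 2 occurs.

**The actual code.** By the leftover hash lemma, a uniformly random linear hash of an i.i.d. sequence, at a rate below its entropy, is asymptotically uniform and independent of the matrix in total variation. Since $\rho+\rho'+R<H(U)$, this applies jointly to the three hashes of $\mathbf U_{k,b}$. Adding $F_b\mathbf A_{k,b}$ preserves uniformity, because $\mathbf U_{k,b}$ is independent of the earlier blocks.

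We may therefore draw the revealed hashes uniformly in advance and use uniform messages. Each user samples $\mathbf U_{k,b}$ from $P_U^n$ conditioned on the required hash values. Until the first decoding error, this can be coupled with the ideal experiment with probability $1-o(1)$. A node replaces any block that violates its power limit by zeros, which happens with vanishing probability. Fixing all auxiliary randomness gives a deterministic code.

Two interleaved copies of the scheme absorb the relay's one-block delay. Each copy delivers $B-1$ messages per user in $B$ blocks, and we let $B\to\infty$. If $c=0$, the encoders use no received signals. ∎

### C. An Outer Bound Below the Cut-Set Bound

In this subsection, the number of users is any fixed $L\ge2$, with circular exchange and restricted encoders. Equations (1) and (2) hold unchanged. Put

$$P=1+(L-1)S,\qquad \theta=\min\Big\{1,\frac{P}{1+T}\Big\}.$$

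*Lemma 3:* There is a constant $c_L$, depending only on $L$, such that for all $S,T>0$

$$C_\Sigma\le\frac{L}{L-1}\log_2\Big(P-\frac{\theta^2}{L}+c_LS^{-1/4}\Big).$$

The idea is that a relay with little spare downlink rate must nearly decode the sum of the inputs (Lemma 4). We can then replace its noise by another noise with the same law that is slightly correlated with one user's input (Lemmas 5 and 6). Couplings under an information constraint were used for the one-way relay channel in [8].

For random vectors in $\mathbb C^n$, write $\langle A,B\rangle=\frac1n\operatorname{Re}\mathbb E[A^HB]$ and $\|A\|^2=\langle A,A\rangle$. Working in nats, put $\mathsf I=I/n$ and $\mathsf h=h/n-\ln(\pi e)$. Then $\mathsf h(Z)=0$, and $\mathsf h(A|V)\le\ln\|A-f(V)\|^2$ for any $f$. Constants in $O(\cdot)$ depend only on $L$. By Lemma 1, we may assume that $S$ is large.

Fix a code and subtract the means of the inputs. Append one channel use, ignored by the relay, in which the users send independent zero-mean symbols that make $\|X_k\|^2=S$ exactly. This changes neither information term on the left of (2). Define

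$$X=\sum_kX_k,\qquad N_k=Y-X_k,\qquad \xi=\|X-\mathbb E[X|Y]\|^2\le1,$$

$$r=\frac1L\sum_k\mathsf I(X_{\mathcal K};W|X_k),\qquad a=\mathsf I(Y;W|X_{\mathcal K}).$$

By (1), Lemma 3 follows once we show

$$r\le\ln P-\frac{\theta^2}{LP}+O(S^{-5/4}). \tag{6}$$

We may therefore assume $r\ge\ln P-1/P$. Since $\mathsf I(X_{\mathcal K};W|X_k)\le\mathsf h(N_k)\le\ln P$, this gives

$$\mathsf h(N_k)\ge\ln P-L/P\quad\text{for every }k. \tag{7}$$

Moreover, (2) gives $r+a\le\ln(1+T)$, so $e^{-a}\ge\theta(1-1/P)$.

*Lemma 4:* $1-\xi\ge\theta-O(S^{-1/3})$.

*Proof:* Let $K=\lceil S^{1/3}\rceil$ and $V=(W,\ Y+\sqrt K Z')$, where $Z'$ is fresh standard Gaussian noise. Then $\mathsf I(Y;V|X_{\mathcal K})\le a+1/K$. For each $k$,

$$\begin{aligned}\mathsf I(X_{\mathcal K};V)&\ge\mathsf I(X_k;Y+\sqrt KZ')+\mathsf I(X_{\mathcal K};W|X_k)\\&\ge\mathsf h(Y)-\ln(P+K)+\mathsf I(X_{\mathcal K};W|X_k).\end{aligned}$$

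Averaging over $k$ and using $\mathsf I(X_{\mathcal K};Y)=\mathsf h(Y)$, we obtain

$$\mathsf I(X;Y|V)\le\mathsf I(X_{\mathcal K};Y|V)\le\ln(P+K)-r\le\frac{K+1}{P}.$$

Draw $\bar X^{(1)},\dots,\bar X^{(K)}$ from the conditional law of $X$ given $Y$, independently of each other and of everything else given $Y$. Each triple $(\bar X^{(i)},Y,V)$ has the law of $(X,Y,V)$. The chain rule yields

$$\mathsf I(Y;\bar X^{(1)},\dots,\bar X^{(K)}|X_{\mathcal K})\le\mathsf I(Y;V|X_{\mathcal K})+K\,\mathsf I(X;Y|V)\le a+O(S^{-1/3}).$$

On the other hand, $\|Y-\mathbb E[X|Y]\|^2=1-\xi$ by orthogonality. Estimating $Y$ by the average of the $K$ samples therefore has error $1-\xi+\xi/K$. So the left side is at least $-\ln(1-\xi+1/K)$. Hence $1-\xi\ge e^{-a}-O(S^{-1/3})$. ∎

The next step uses the classical entropy power inequality and two further results.

- **Talagrand's inequality** [17]. If $\|N\|^2=P$, then $N$ can be coupled with $G\sim\mathcal{CN}(0,PI)$ so that $\|N-G\|^2\le P(\ln P-\mathsf h(N))$.
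- **The leave-one-out entropy inequality** [18]. For independent vectors $A_1,\dots,A_L$ with finite second moments and entropies,
$$\mathsf h\Big(\sum_jA_j\Big)\ge\frac1L\sum_k\mathsf h\Big(\sum_{j\ne k}A_j\Big)+\ln\frac L{L-1}.$$

*Lemma 5:* Fix $k$ and $0\le\epsilon\le1/P$. Let $V=(Y,\ \epsilon X_k+Z')$, where $Z'$ is fresh standard Gaussian noise. Then

$$\|X_k-\mathbb E[X_k|V]\|^2\ge P/L-O(S^{3/4}).$$

*Proof:* By (7) and Talagrand's inequality, there is $G\sim\mathcal{CN}(0,PI)$, independent of $X_k$, with $\|N_k-G\|^2\le L$. We first show that for $0<\lambda\le1$

$$\mathsf h(\lambda X_k+G)\ge\ln(\lambda^2S+P)-O(S^{-1/2}). \tag{8}$$

Add independent Gaussian noise of variance $1/(L-1)$ to each $X_j$. The leave-one-out sums then have the laws of the $N_j$. The total sum has the law of $\tilde Y=Y+Z''$, with $Z''$ independent Gaussian noise of variance $1/(L-1)$. The leave-one-out inequality and (7) give $\mathsf h(\tilde Y)\ge\ln(S+P)-O(1/S)$.

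Write $\tilde Y=X_k+G+E$, so that $\|E\|=O(1)$. Let $g$ be the density of $X_k+G$. Jensen's inequality gives, for all $y$ and $w$,

$$\ln g(y+w)\ge\ln g(y)-\frac{2\operatorname{Re}\big(w^H\mathbb E[G\mid X_k+G=y]\big)+|w|^2}{P}.$$

Since $h(\tilde Y)\le-\mathbb E\ln g(\tilde Y)$, it follows, in the manner of [19], that

$$\mathsf h(\tilde Y)\le\mathsf h(X_k+G)+\frac{2\|E\|}{\sqrt P}+\frac{\|E\|^2}{P}.$$

This proves (8) for $\lambda=1$. In general, $\lambda X_k+G$ has the law of $\lambda(X_k+G)+\sqrt{1-\lambda^2}\,G'$, with $G'$ an independent copy of $G$. The entropy power inequality then gives (8).

Now draw $(\bar X_k,\bar N_k,\bar G)$ from the conditional law of $(X_k,N_k,G)$ given $V$, independently of everything else given $V$. Put $\tau=S^{-1/4}$ and

$$Y'=(1-\tau)\bar X_k+\bar G=Y-\tau\bar X_k+(\bar G-\bar N_k).$$

Let $Q=\|Y'\|^2=S(L-2\tau+\tau^2)+1$. By (8), $\mathsf h(Y')\ge\ln Q-O(S^{-1/2})$. For $i\ne k$, linear estimation of $Y'$ from $X_i$ gives

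$$\mathsf I(X_i;Y')\ge-\ln\Big(1-\frac{\langle X_i,Y'\rangle^2}{SQ}\Big)-O(S^{-1/2}).$$

Data processing and (7) give

$$\mathsf I(X_i;Y')\le\mathsf I(X_i;V)\le\mathsf h(Y)-\mathsf h(N_i)+\epsilon^2S\le\ln\frac{L}{L-1}+O(1/S).$$

Comparing the two bounds, we get $\langle X_i,Y'\rangle^2\le SQ\,(1/L+O(S^{-1/2}))$. Thus

$$\langle X_i,Y'\rangle\le S(1-\tau/L)+O(\sqrt S).$$

With $f_j=\mathbb E[X_j|V]$, we also have $\langle X_i,Y'\rangle=S-\tau\langle f_i,f_k\rangle+O(\sqrt S)$. Therefore

$$\langle f_i,f_k\rangle\ge S/L-O(S^{3/4})\qquad(i\ne k).$$

Finally, $\sum_jf_j=Y-\mathbb E[Z|V]$ and $\langle f_k,Y\rangle=S$, so $\sum_j\langle f_j,f_k\rangle\le S+\sqrt S$. Hence $\|f_k\|^2\le S/L+O(S^{3/4})$. The claim follows from $\|X_k-f_k\|^2=S-\|f_k\|^2$. ∎

*Lemma 6:* $\displaystyle r\le\ln P-\frac{(1-\xi)^2}{LP}+O(S^{-5/4})$.

*Proof:* Draw $\bar X$ from the conditional law of $X$ given $Y$, independently of everything else given $Y$. Put $\bar Z=Y-\bar X$. Then $(\bar X,\bar Z)$ has the law of $(X,Z)$, and

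$$\sum_k\langle X_k,\bar Z\rangle=\|X\|^2-\|\mathbb E[X|Y]\|^2=\xi. \tag{9}$$

Let $\sigma=\sqrt{1-\xi^2}$ and $\epsilon=\sigma/P$, and fix $k$. Let $B_t$ be an independent standard complex Brownian motion. For $0\le t\le1$, set

$$\Xi_t=\epsilon tX_k+B_t,\qquad \hat X_t=\mathbb E[X_k\mid Y,\bar X,\Xi_{[0,t]}],\qquad D_k=\int_0^1\|X_k-\hat X_t\|^2dt .$$

We use two classical facts from filtering [20]. By the innovations theorem,

$$Z^*=B_1+\epsilon\int_0^1(X_k-\hat X_t)\,dt$$

is standard Gaussian, independent of $(Y,\bar X)$, and a function of $(Y,\bar X,\Xi)$. By Duncan's formula, $\mathsf I(X_k;\Xi|Y,\bar X)=\epsilon^2D_k$.

Direct computation gives $\langle X_k,Z^*\rangle=\epsilon D_k$. Also, $\hat X_1=\mathbb E[X_k|Y,\Xi_1]$ and the error is nonincreasing in $t$. So Lemma 5 gives $D_k\ge P/L-O(S^{3/4})$.

Define

$$Y^*=\bar X+\xi\bar Z+\sigma Z^*.$$

This vector has exactly the law of $Y$, and $\mathsf I(X_k;Y^*)\le\mathsf I(X_k;Y)+\epsilon^2D_k$. Consequently,

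$$\mathsf h(N_k)=\mathsf h(Y)-\mathsf I(X_k;Y)\le\mathsf h(Y^*|X_k)+\epsilon^2D_k\le\ln\|Y^*-X_k\|^2+\epsilon^2D_k .$$

Because $\|Y^*\|=\|Y\|$ and $Y^*-Y=\sigma Z^*-(1-\xi)\bar Z$,

$$\|Y^*-X_k\|^2=P+2(1-\xi)\langle X_k,\bar Z\rangle-2\sigma\epsilon D_k .$$

Using $\ln(1+x)\le x$ and $\epsilon=\sigma/P$, we get

$$\mathsf h(N_k)\le\ln P+\frac{2(1-\xi)\langle X_k,\bar Z\rangle}{P}-\frac{(1-\xi^2)D_k}{P^2}.$$

Average over $k$, and use (9) and the bound on $D_k$. The claim follows from $(1-\xi^2)-2\xi(1-\xi)=(1-\xi)^2$. ∎

*Proof of Lemma 3:* Lemmas 4 and 6 give (6). ∎

### D. Comparisons and Insights

We return to three users. With $u=1+3S$, define

$$\beta(S)=\max\Big\{u^{2/3},\ \min\Big\{\frac{u^2}{9},\frac{2u}{3}\Big\}\Big\}.$$

For $S\ge5/3$, this is $\beta(S)=2S+\frac23$.

*Theorem 1:* If $1+T\le\beta(S)$, then $C_\Sigma=\frac32\mathrm C(T)$. In particular, this holds for $S\ge5/3$ and $T\le2S-\frac13$. For all $S$ and $T$, the rate

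$$\tfrac32\min\{\mathrm C(T),\log_2\beta(S)\}$$

is achievable and within $0.52$ bit of $C_\Sigma$. For $S\ge5/3$, it is within $1/(4S\ln2)$ bit.

*Proof:* DF achieves $\min\{\frac32\mathrm C(T),\mathrm C(3S)\}$ [1, Lemma 4], which gives the term $u^{2/3}$. In Lemma 2 with $c=0$, we have $p/\nu=u/3$ and $(9S-p)/(4\nu)=2u/3$. This gives the other term.

By Lemma 1, the gap is zero if $1+T\le\beta$, and it never exceeds $\frac32\log_2\frac{1+2u}{3\beta}$. This expression increases for $u\le3^{3/2}$ and decreases afterwards. Its maximum is $\frac32\log_2\frac{1+6\sqrt3}{9}<0.52$. For $S\ge5/3$, it equals $\frac32\log_2\big(1+\frac1{6S+2}\big)$. ∎

*Remark 1:* The conditions of [1] and [3] together read $1+T\le\max\{u^{2/3},u/2\}$. Theorem 1 contains this range and is strictly larger for every $S\ge1.4$.

*Theorem 2:* There is an absolute constant $c_3$ such that, with $\theta=\min\{1,\frac{1+2S}{1+T}\}$,

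$$C_\Sigma\le\tfrac32\mathrm C\big(2S-\tfrac13\theta^2+c_3S^{-1/4}\big).$$

Consequently, for $S\ge5/3$, the largest $T$ for which $C_\Sigma=\frac32\mathrm C(T)$ lies between $2S-\frac13$ and $2S-\frac13+c_3S^{-1/4}$. Uniformly in $T\le2S$,

$$C_\Sigma=\tfrac32\mathrm C\big(\min\{T,\,2S-\tfrac13\}\big)+O(S^{-5/4}).$$

*Proof:* The first bound is Lemma 3 with $L=3$. If $C_\Sigma=\frac32\mathrm C(T)$, then $T\le2S$ by Lemma 1. For $T\le2S$ we have $\theta=1$. The remaining claims follow by comparison with Theorem 1. ∎

*Remark 2:* Let $T=tS$ with fixed $t\ge2$. By Theorems 1 and 2, $C_\Sigma$ falls short of the cut-set bound by an amount of exact order $1/S$. Some dependence on $T$ in Theorem 2 is necessary, because NNC achieves $\frac32\mathrm C(2S-O(S^2/T))$ [1, Lemma 5].

*Corollary 1:* For the Gaussian two-way relay channel with restricted encoders and $T=S$, the sum capacity is $2\log_2(\frac12+S)+O(S^{-5/4})$. In particular, the cut-set bound is not achievable for large $S$.

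*Proof:* Achievability is due to [5], [6]. The converse is Lemma 3 with $L=2$, where $\theta=1$. ∎

## IV. Extension to Adaptive Encoders

We first record a cut-set bound that allows correlated inputs; compare [3], [10].

*Lemma 7:* $C_\Sigma^{\rm ad}\le\frac32\mathrm C(\min\{2T,\frac94S\})$. For the full exchange, $2T$ can be replaced by $T$.

*Proof:* Given $M_k$ and the outputs of users $k$ and $k-1$, both other messages can be decoded. Two independent noisy observations of $X_R$ have capacity $\mathrm C(2T)$, so $\sum_{j\ne k}R_j\le\mathrm C(2T)$. In the full exchange, one observation suffices.

For the uplink, give user $k$ the relay's outputs and all downlink noises. It can then reproduce every user's outputs and decode both other messages. Its input $X_{k,t}$ is a function of $M_k$, the past relay outputs and the downlink noises. With $X_t=\sum_jX_{j,t}$, Fano's inequality gives

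$$n\sum_{j\ne k}R_j\le\sum_{t=1}^n\mathrm C\big(\mathbb E|X_t-\tfrac32X_{k,t}|^2\big)+o(n).$$

Sum over $k$, and use concavity and the identity $\sum_k|X_t-\frac32X_{k,t}|^2=\frac94\sum_k|X_{k,t}|^2$. ∎

*Theorem 3:* There is a function $\gamma(S)=\frac94S-\frac38\sqrt S-O(S^{1/4})$ such that, for large $S$, adaptive encoders achieve the sum rate $\frac32\mathrm C(\min\{T,\gamma(S)\})$. Hence:

1) For the circular exchange and $T\ge\frac94S$, we have $C_\Sigma^{\rm ad}=\frac32\mathrm C(\frac94S)-O(S^{-1/2})$.

2) For the full exchange, the sum capacity is $\frac32\mathrm C(T)$ if $T\le\gamma(S)$. For every $T$, it is $\frac32\mathrm C(\min\{T,\frac94S\})-O(S^{-1/2})$.

*Proof:* In Lemma 2, take the largest $c$ for which $p\ge\frac32\sqrt S$. Then $c$ has order $S^{1/4}$, and $p=\frac32\sqrt S+O(S^{1/4})$. Since $\nu\le1$ and $p^2\ge\frac94S$, condition (3) holds whenever

$$2R<\min\Big\{\mathrm C(T),\ \log_2\frac{9S-p}{4}\Big\}.$$

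Put $\gamma=(9S-p)/4-1$ and compare with Lemma 7. ∎

For the circular exchange, the term $2T$ in Lemma 7 cannot be replaced by $T$. The proof below uses feedback in the spirit of [21], together with network coding and dirty-paper coding as in [22].

*Proposition 1:* For every $T>0$ and all sufficiently large $S$, we have $C_\Sigma^{\rm ad}>\frac32\mathrm C(T)$.

*Proof:* Divide time into frames of four channel uses. In uses 1 and 4, the users send their messages for the next block to the relay. For large $S$, this does not limit the rates.

In uses 2 and 3, user 2 retransmits the samples it received in uses 1 and 2, scaled to power at most $S$. The relay thus learns $Z_2$ at those times, up to independent Gaussian noise of variance $(1+T)/S\le1$. It adds $\epsilon$ times these estimates to its symbols in uses 3 and 4.

The pairs of uses $(1,3)$ and $(2,4)$ now form a memoryless two-dimensional Gaussian broadcast channel. The input covariance $(T-\epsilon^2)I$ is admissible, and the noise covariances are

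$$\Gamma_1=\Gamma_3=I+O(\epsilon^2),\qquad \Gamma_2=\begin{pmatrix}1&\epsilon\\ \epsilon&1\end{pmatrix}+O(\epsilon^2).$$

Split the input into two Gaussian layers. Let the lower layer have covariance $\Lambda$, where

$$I+\Lambda=\begin{pmatrix}\alpha&w\\ w&\alpha\end{pmatrix},\qquad \alpha+w=(1+T)^{2/3},\quad \alpha-w=(1+T)^{1/3}.$$

Both layers have positive definite covariance for small $\epsilon>0$. Encode the lower layer by dirty-paper coding against the upper one [23]. Users 1 and 3 decode it at any rate below

$$\log_2\frac{\det(\Lambda+\Gamma_1)}{\det\Gamma_1}=\mathrm C(T)+O(\epsilon^2)$$

per pair. User $k$ decodes the upper layer at any rate below

$$\log_2\frac{\det((T-\epsilon^2)I+\Gamma_k)}{\det(\Lambda+\Gamma_k)}.$$

This is $\mathrm C(T)+O(\epsilon^2)$ for user 1, and $\mathrm C(T)+\frac{2w\epsilon}{(1+T)\ln2}+O(\epsilon^2)$ for user 2.

Write $M_1=(M_1',M_1'')$, and give $M_1'$, $M_2$ and $M_3$ the common rate $\frac12\mathrm C(T)-O(\epsilon^2)$ per channel use. Send $(M_1'\oplus M_2,\ M_1'')$ in the upper layer and $M_2\oplus M_3$ in the lower layer. User 2 obtains $M_1$, and user 3 obtains $M_2$. User 1 knows $M_1''$, so this part places no demand on its decoding rate. It obtains $M_2$ and then $M_3$. The sum rate is

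$$\tfrac32\mathrm C(T)+\frac{w\epsilon}{(1+T)\ln2}-O(\epsilon^2),$$

which exceeds $\frac32\mathrm C(T)$ for small $\epsilon$. ∎

*Remark 3:* For large $S$, these parameters satisfy the hypothesis of [1, Theorem 1]. That theorem must therefore be read as a statement about restricted encoders.

## V. Numerical Results

The table evaluates the bounds for restricted encoders. The middle columns give the largest $T$ for which each result shows $C_\Sigma=\frac32\mathrm C(T)$. The last two give the gap to Lemma 1 at $T=2S$, in bit. The earlier gap is that of the best of DF, NNC and the lattice scheme of [3].

| $S$ | DF [1] | Lattices [3] | Theorem 1 | Earlier gap | New gap |
|---|---|---|---|---|---|
| 2 | 2.66 | 2.5 | 3.67 | 0.68 | 0.149 |
| 10 | 8.87 | 14.5 | 19.67 | 0.66 | 0.035 |
| 100 | 43.9 | 149.5 | 199.67 | 0.63 | 0.004 |

## VI. Conclusion

For restricted encoders, the sum capacity of the symmetric 3-way relay channel equals the downlink bound up to $T=2S-\frac13$ when $S\ge5/3$. This threshold is optimal up to a vanishing term. The cut-set formula is not the capacity, although it is accurate to $O(1/S)$ for every relay power.

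We have not obtained an exact formula for all parameters. For $1+T>\beta(S)$, the gaps in Theorems 1 and 2 remain. For adaptive encoders, the sum capacity is determined asymptotically for the full exchange, and for the circular exchange when $T\ge\frac94S$. The remaining circular case involves a broadcast channel with feedback, as Proposition 1 shows, and is open.
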